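\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{Reliability Function of the Two-User Gaussian Multiple-Access Channel with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best error exponent of the channel $Y=X_1+X_2+Z$ with unit-variance white Gaussian noise and noiseless feedback, when the energy of sender $j$ in $n$ channel uses may never exceed $nP_j$. For equal powers we determine this exponent at every rate pair. With the senders numbered so that $R_1\ge R_2$, it equals
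$$
\frac12\min_{\sigma\ge1}\Big\{\big(\sqrt{P_1}-N(\sigma)\big)_+^2+\sigma^2-1-\log\sigma^2\Big\},
$$
where
$$
N(\sigma)^2=\sigma^2(e^{2R_1}-1)+\big(\sigma e^{R_1}\sqrt{e^{2R_2}-1}-\sqrt{P_2}\big)_+^2 .
$$
The same formula holds for unequal powers whenever $P_1e^{-2R_1}\le P_2e^{-2R_2}$. In the remaining strip of rate pairs we determine the exponent up to a convex envelope.

The result extends Pinsker's single-user theorem to Ozarow's capacity region. It is attained by Schalkwijk--Kailath codes whose feedback gains are retuned as energy is spent. As a consequence, we find exactly when the slower sender can share the channel at no cost in reliability.
\end{abstract}

\section{Introduction}

Consider the two-user Gaussian multiple-access channel (MAC)
\begin{equation}\label{mac}
Y_i=X_{1,i}+X_{2,i}+Z_i,\qquad i=1,2,\ldots,
\end{equation}
where the $Z_i$ are independent standard Gaussian random variables. An {\em $(M_1,M_2,n)$ feedback code} with powers $P_1,P_2>0$ is specified by:
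\begin{itemize}
\item[($a$)] Two messages, with $W_j$ uniform on $\{1,\ldots,M_j\}$, independent of each other and of the noise.
\item[($b$)] Encoders $X_{j,i}=g_{j,i}(W_j,Y_1^{i-1})$ that obey, for every message and every output sequence, the {\em peak energy constraint}
\begin{equation}\label{peak}
\sum_{i=1}^nX_{j,i}^2\le nP_j,\qquad j=1,2.
\end{equation}
\item[($c$)] A decoder that estimates $(W_1,W_2)$ from $Y_1^n$.
\end{itemize}
For rates $R_1,R_2>0$, let $\pi^{(n)}$ be the infimum of the average error probability over codes with $M_j=\lceil e^{nR_j}\rceil$. Set
$$
\underline E=\liminf_{n\to\infty}-\frac1n\log\pi^{(n)},\qquad
\overline E=\limsup_{n\to\infty}-\frac1n\log\pi^{(n)}.
$$
When these agree, their value $E=E(R_1,R_2)$ is the {\em reliability function}. A constraint such as (\ref{peak}) is needed for $E$ to be finite. If only the expected energy is limited, the Schalkwijk--Kailath (SK) scheme \cite{SK} and its refinements \cite{GN} make errors superexponentially rare.

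Two classical results are closest to ours.
\begin{itemize}
\item[1.] For a single sender, Wyner \cite{Wyner} showed that the error probability of the SK scheme is only exponentially small under (\ref{peak}). Pinsker \cite{Pinsker} proved that the reliability function with feedback equals Shannon's sphere-packing exponent \cite{Shannon} at all rates. This exponent can be written as
\begin{equation}\label{esp}
E_{sp}(R,P)=\frac12\min_{\sigma\ge1}\Big\{\big(\sqrt P-\sigma\sqrt{e^{2R}-1}\big)_+^2+\sigma^2-1-\log\sigma^2\Big\}.
\end{equation}
\item[2.] For two senders, Ozarow \cite{Ozarow} proved that the feedback capacity region $\mathcal C$ consists of the rate pairs for which some $\rho\in[0,1]$ satisfies
\begin{equation}\label{oz}
e^{2R_j}\le1+P_j(1-\rho^2)\ \ (j=1,2),\qquad
e^{2(R_1+R_2)}\le1+P_1+P_2+2\rho\sqrt{P_1P_2}.
\end{equation}
\end{itemize}
Later work on the Gaussian MAC with feedback has treated more senders \cite{Kramer,SGK}, the link with control theory \cite{Elia}, and the strong converse \cite{FT}. Exponents achievable without feedback are given in \cite{Gallager,HKE}. To our knowledge, the reliability function of (\ref{mac}) with feedback has not been determined, even for equal powers and equal rates.

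Our main result (Theorem \ref{main}) gives it explicitly on the whole of $\mathcal C$ when $P_1=P_2$. When $P_1<P_2$, it gives it at all rate pairs outside the strip
\begin{equation}\label{strip}
0<R_2-R_1<\tfrac12\log(P_2/P_1),
\end{equation}
and near every boundary point of $\mathcal C$ in the strip other than Ozarow's sum-rate corner. Elsewhere in the strip we prove only that $\underline E$ and $\overline E$ lie between our formula and a convex envelope of it.

Our codes share a principle with the SK scheme that Su, Han and Shamai \cite{SHS}, following Ihara \cite{Ihara}, used to compute the feedback capacity of the continuous-time ARMA(1,1) channel. In an SK scheme, the rate is fixed by the exponential growth of the message amplitude, and the additive feedback term affects only the energy. In \cite{SHS} that term minimizes the mean energy. We keep the growth rates and choose the feedback terms to control a joint exponential moment of the two energies (Lemma \ref{designs}). We then change the weights in this moment during transmission, in favor of the sender closer to exhausting its budget (Theorem \ref{lower}).

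Several ingredients are borrowed. Our linear recursions are of the type used in \cite{Ozarow,Kramer,Elia}, and tuning gains for an exponential moment is the theme of risk-sensitive control \cite{Whittle}. The weights are updated by the exponential-weights form of Blackwell's approachability argument \cite{Blackwell,CBL}. The converse combines Haroutunian's change of channel \cite{Haroutunian} with a cut-set strong converse in the spirit of \cite{FT}. What makes the converse tight is that the dominant error event attenuates only one of the two senders.

Section \ref{sec:not} fixes notation, and Section \ref{sec:sk} describes two-user SK coding. Section \ref{sec:lower} derives a lower bound on $\underline E$. Section \ref{sec:main} proves the main theorem, and Section \ref{sec:effect} compares the result with the single-user exponent.

\section{Notation and Terminologies}\label{sec:not}

Logarithms are natural, $x_+=\max(x,0)$, $\|\cdot\|$ is the Euclidean norm, and $\one$ is the all-ones vector. For $j=1,2$ we write
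$$
b_j=e^{2R_j},\qquad A_j=b_j-1,\qquad B_j=b_1b_2-b_j.
$$
For $\sigma\ge1$ define
\begin{align}
N_j(\sigma)&=\Big(\sigma^2A_j+\big(\sigma\sqrt{B_j}-\sqrt{P_{3-j}}\big)_+^2\Big)^{1/2},\label{Ndef}\\
\psi_j(\sigma)&=\big(\sqrt{P_j}-N_j(\sigma)\big)_+^2+\sigma^2-1-\log\sigma^2,\label{psidef}
\end{align}
and put
$$
\cE_j=\tfrac12\min_{\sigma\ge1}\psi_j(\sigma),\qquad \cE=\min(\cE_1,\cE_2).
$$
Let $\rho_0$ be the least $\rho\ge0$ satisfying the last inequality of (\ref{oz}). Rearranging shows that $A_j\le P_j(1-\rho_0^2)$ if and only if $N_j(1)\le\sqrt{P_j}$, and likewise with strict inequalities. Hence $\mathcal C$ is described by $N_j(1)\le\sqrt{P_j}$, $j=1,2$.

For a function $g$ on the unit circle, $\int g$ denotes its mean and $T_m(g)$ the $m\times m$ Toeplitz matrix of its Fourier coefficients. We use Szeg\H{o}'s inequality \cite{GS}: if $g$ is continuous and positive, then $T_m(g)$ is positive definite and
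\begin{equation}\label{szego}
\det T_m(g)\ge\exp\Big(m\int\log g\Big).
\end{equation}

\section{Two-User SK Coding}\label{sec:sk}

Let $I_1,I_2$ be disjoint finite index sets. To each $k\in I_1\cup I_2$ attach a complex {\em node} $a_k$ with $0<|a_k|<1$ and a complex {\em gain} $h_k\ne0$. The nodes are distinct, and each set $\{(a_k,h_k):k\in I_j\}$ is closed under conjugation.

Sender $j$ maps its message to initial states $\theta_k(1)$, $k\in I_j$, of modulus at most one, with conjugate nodes receiving conjugate states. It then transmits according to
\begin{equation}\label{rec}
X_{j,i}=\sum_{k\in I_j}\theta_k(i),\qquad \theta_k(i+1)=\frac{\theta_k(i)-h_kY_i}{a_k}.
\end{equation}
The inputs are real. Define
$$
r_j=\sum_{k\in I_j}\log\frac1{|a_k|},\qquad t_j(z)=\sum_{k\in I_j}\frac{h_kz}{z-a_k}.
$$

\begin{definition}
Let $\lambda=(\lambda_1,\lambda_2)\in[0,\infty)^2$ and $u>0$. The nodes and gains form a {\em $(\lambda,u)$-design with rates $(r_1,r_2)$} if
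\begin{equation}\label{design}
|1-t_1(z)-t_2(z)|^2-\lambda_1|t_1(z)|^2-\lambda_2|t_2(z)|^2\ge u\,e^{-2(r_1+r_2)}
\end{equation}
at every point of the closed unit disc other than the nodes.
\end{definition}

The next lemma is our form of a principle also used in \cite{SHS}. The number of messages depends on the nodes, while the gains govern the energy.

\begin{lem}\label{block}
For each $(\lambda,u)$-design there is a constant $C$ such that the following hold when (\ref{rec}) is run for $m$ channel uses. Write $\zeta=\max_{i\le m}|Z_i|$.
\begin{itemize}
\item[(a)] All outputs, and all states up to time $m+1$, have modulus at most $C(1+\zeta)$.
\item[(b)] For any $\Delta\ge1$, sender $j$ can use at least $e^{mr_j}(C\Delta)^{-|I_j|}$ messages, and both messages are decoded correctly whenever $C(1+\zeta)\le\Delta$.
\item[(c)] For each $\varepsilon>0$ there are a constant $C'$ and a neighborhood of $\lambda$ in $[0,\infty)^2$ such that, for all $\lambda'$ in it, all $m$ and all initial states,
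$$
\E\exp\Big(\tfrac12\lambda_1'\|X_1\|^2+\tfrac12\lambda_2'\|X_2\|^2\Big)\le C'u^{-m/2}e^{m\varepsilon}.
$$
\end{itemize}
\end{lem}

\begin{proof}
Put $t=t_1+t_2$ and $D=\mathrm{diag}(1/a_k)$. By (\ref{mac}) and (\ref{rec}),
$$
\theta(i+1)=F\theta(i)-DhZ_i,\qquad F=D(I-h\one^{\top}),
$$
and
\begin{equation}\label{char}
\det(I-zF)=(1-t(z))\prod_k(1-z/a_k).
\end{equation}
This polynomial has no zero in the closed unit disc. Away from the nodes this follows from (\ref{design}), and at the nodes from $h_k\neq0$. So $F$ has spectral radius less than one, which gives (a).

Unrolling (\ref{rec}) yields
$$
\theta_k(1)-h_k\sum_{i=1}^ma_k^{i-1}Y_i=a_k^m\theta_k(m+1).
$$
If $C(1+\zeta)\le\Delta$, the receiver therefore knows $\theta_k(1)$ to within $\Delta|a_k|^m$. Choose $\theta_k(1)$ from a grid of spacing $3\Delta|a_k|^m$, in $[-1,1]$ for a real node and in the unit disc for a conjugate pair. Counting grid points gives (b), after enlarging $C$.

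For (c), let $G_j=t_j/(1-t)$ be the transfer function from $Z$ to $X_j$. The response to the initial state has bounded norm. By Parseval's identity, for every $\delta>0$,
$$
\|X_j\|^2\le(1+\delta)Z^\top T_m(|G_j|^2)Z+C_\delta .
$$
Jensen's formula applied to (\ref{char}) gives $\int\log|1-t|=-(r_1+r_2)$. By (\ref{design}), the continuous function $1-\sum_j\lambda_j|G_j|^2$ is thus positive on the circle, and the mean of its logarithm is at least $\log u$. For small $\delta$ and $\lambda'$ near $\lambda$, the function $g=1-(1+\delta)\sum_j\lambda_j'|G_j|^2$ is still positive, with $\int\log g\ge\log u-2\varepsilon$. The expectation in (c) is at most a constant times $(\det T_m(g))^{-1/2}$, so (\ref{szego}) completes the proof.
\end{proof}

\begin{example}\label{onenode}
Suppose each active sender $j$ has one real node $a_j$. Let $\Pi=\Pi(\lambda)$ have entries
$$
\Pi_{jk}=\frac{1-\lambda_j\delta_{jk}}{1-a_ja_k},
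$$
and put $e_j=z/(z-a_j)$ and $v_j=a_jh_j/(z-a_j)$. From
$$
(1-a_ja_k)e_j\bar e_k=e_j+\bar e_k-1+\frac{a_ja_k(1-|z|^2)}{(z-a_j)(\bar z-a_k)},
$$
we see that the left side of (\ref{design}) equals
\begin{equation}\label{pick}
1-h^\top\Pi h+2\sum_jh_j\big((\Pi h)_j-1\big)\,\mathrm{Re}\,e_j+(1-|z|^2)\,v^*\Pi v .
\end{equation}
Suppose that $\Pi$ is positive definite, that $h=\Pi^{-1}\one$ has no zero entry, and that $\one^\top h<1$. We then obtain a $(\lambda,u)$-design with
$$
u=e^{2(r_1+r_2)}\big(1-\one^\top\Pi^{-1}\one\big).
$$
If only sender $j$ is active, these conditions hold whenever $\lambda_j<a_j^2$. With two senders, $\lambda=0$ and $a_1>0>a_2$, we recover the steady state of Ozarow's scheme.
\end{example}

\section{An Achievable Error Exponent}\label{sec:lower}

For $\lambda\in[0,1)^2$, $\lambda\ne0$, put
$$
\ell_j=\frac{\lambda_j}{1-\lambda_j},\qquad
\gamma=\frac{\ell_1\lambda_2}{\ell_1+\lambda_2}=\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2-\lambda_1\lambda_2},
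$$
and
\begin{equation}\label{udef}
u_j(\lambda)=1-A_j\ell_j-B_j\gamma=1-(b_1b_2-1)\gamma-A_j(\ell_j-\gamma).
\end{equation}
The formula for $u_1$ also makes sense for $\lambda_2\ge1$, and it is nonincreasing in $\lambda_2$. For $S>0$ consider the segment
$$
\Lambda_S=\{\lambda\in[0,\infty)^2:\lambda_1P_1+\lambda_2P_2=S\}.
$$
For $S<\min(P_1,P_2)$ set
$$
U(S)=\min_{\lambda\in\Lambda_S}\min\{u_1(\lambda),u_2(\lambda)\}.
$$
The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{designs}
If $0<u<U(S)$, then for every $\lambda\in\Lambda_S$ there is a $(\lambda,u)$-design with $r_1\ge R_1$ and $r_2\ge R_2$.
\end{lem}

A single design controls one weighted sum of the two energies, whereas (\ref{peak}) restricts each of them. Switching among designs closes this gap.

\begin{thm}\label{lower}
If $0<S<\min(P_1,P_2)$ and $U(S)>0$, then
$$
\underline E\ge\tfrac12\big(S+\log U(S)\big).
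$$
\end{thm}

\begin{proof}
Since $U(S)$ is continuous in the rates, it suffices to achieve this exponent at arbitrary rates $R_j'<R_j$. Fix $0<u<U(S)$ and a small $\varepsilon>0$.

\textbf{Step 1. Inner blocks.} By Lemmas \ref{designs} and \ref{block}(c) and compactness, there are finitely many designs whose neighborhoods cover $\Lambda_S$. Let $C$ serve for all of them in Lemma \ref{block}. Fix a large integer $m$, independent of $n$.

A {\em block} consists of $m$ uses of one of these designs, with $\Delta=m^2$ and one added rule: once an output with $|Y_i|>m^2$ has occurred, both senders stay silent for the rest of the block. Call a block {\em bad} if its noise satisfies $C(1+\zeta)>m^2$. For $m$ large enough we have the following.
\begin{itemize}
\item[(i)] A block carries one of $Q_j=\lceil e^{m(R_j-\varepsilon)}\rceil$ symbols from sender $j$. If the block is not bad, the added rule is not triggered and both symbols are decoded correctly.
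\item[(ii)] Blocks are bad independently, each with probability at most $e^{-m^3}$.
\item[(iii)] The energy of a sender in a block is at most a constant $C_m$. Indeed, until the senders fall silent, (\ref{rec}) is driven by outputs bounded by $m^2$.
\item[(iv)] For each $\lambda\in\Lambda_S$, one of the designs satisfies, for all symbols,
$$
\E\exp\Big(\tfrac12\sum_j\lambda_j\|X_j\|^2\Big)\le u^{-m/2}e^{2m\varepsilon}.
$$
This follows from Lemma \ref{block}(c), because falling silent only lowers the energies.
\end{itemize}

\textbf{Step 2. The code.} Transmission proceeds in $K=\lfloor\sqrt n\rfloor$ rounds. Each round has $J=\lfloor(\sqrt n-2\lceil n^{1/4}\rceil)/m\rfloor$ blocks, followed by one {\em report} of length $\lceil n^{1/4}\rceil$ from each sender. There are $L=KJ=(1-o(1))n/m$ blocks in all.

Sender $j$ encodes its message by a $Q_j$-ary outer code of length $L$ and minimum Hamming distance greater than $2\varepsilon L$. A greedy choice provides at least $2^{-L}Q_j^{(1-2\varepsilon)L}$ codewords. This exceeds $e^{nR_j'}$ when $\varepsilon$ is small and $m,n$ are large.

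In its report, sender $j$ announces the energy it used in the blocks of the round, rounded up to an integer, while the other sender is silent. Put $c_j=S/P_j<1$. The report uses the single-sender design of Example \ref{onenode}, with $\lambda_j=c_j<a_j^2$ and $\Delta=n$. By (iii) there are only $O(\sqrt n)$ possible values. Lemma \ref{block} then shows that a report is decoded wrongly with probability at most $e^{-cn^2}$, for some $c>0$, and that its input satisfies
\begin{equation}\label{report}
\E\exp\big(\tfrac12c_j\|X_j\|^2\big)\le e^{O(n^{1/4})}.
\end{equation}

All three terminals see the outputs and decode the reports. The energy of a report is determined by its content and the outputs. So if all reports are decoded correctly, all terminals know, at the end of each round,
$$
\xi_j=\tfrac12c_j\times(\text{energy announced by sender $j$ so far}+\text{energy of its reports so far}).
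$$
Let $\eta=n^{-3/4}$ and
$$
\Psi(\xi)=\eta^{-1}\log\big(e^{\eta\xi_1}+e^{\eta\xi_2}\big).
$$
The gradient $w=\nabla\Psi(\xi)$ is a probability vector, so $\lambda=(c_1w_1,c_2w_2)$ lies in $\Lambda_S$. All blocks of the next round use the design that (iv) assigns to this $\lambda$.

Finally, a sender whose next input would violate (\ref{peak}) stays silent from then on.

\textbf{Step 3. Error analysis.} Consider the ideal system in which reports are always received correctly and the last rule is not enforced. Fix the messages.

The second derivative of $\Psi$ in a direction $v$ is at most $\eta\max_jv_j^2$. By (iii), the blocks of one round raise each $\xi_j$ by $O(\sqrt n)$. They therefore raise $\Psi$ by at most $\frac12\sum_j\lambda_j\|X_j\|^2+O(n^{1/4})$, where $X_j$ denotes the inputs in these blocks. A report of sender $j$ raises $\Psi$ by at most $c_j/2$ times its energy. By (iv) and (\ref{report}), applied conditionally on the past, each round multiplies $\E e^{\Psi}$ by at most
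$$
u^{-Jm/2}e^{2Jm\varepsilon+O(n^{1/4})}.
$$
Since $\Psi(0)=n^{3/4}\log2$ and $u<1$, after the last round
$$
\E e^{\Psi(\xi)}\le u^{-n/2}e^{2n\varepsilon+o(n)}.
$$
If sender $j$ violates (\ref{peak}), then $\Psi(\xi)\ge\xi_j>nS/2$. By Markov's inequality, a violation has probability at most
\begin{equation}\label{outage}
\exp\Big(-\frac n2(S+\log u)+2n\varepsilon+o(n)\Big).
\end{equation}

The real system follows the ideal one unless a report is decoded wrongly or a violation occurs. It then decodes correctly unless more than $\varepsilon L$ blocks are bad. Its error probability is thus at most (\ref{outage}) plus
$$
2Ke^{-cn^2}+2^Le^{-\varepsilon Lm^3}.
$$
For large $m$ these two terms decay faster than (\ref{outage}). Letting $\varepsilon\downarrow0$ and $u\uparrow U(S)$ proves the theorem.
\end{proof}

\section{Reliability Function}\label{sec:main}

For fixed rates, let $\cE(\kappa)$ be the value of $\cE$ at powers $(\kappa P_1,\kappa P_2)$. Let $\cE^\flat$ be the value at $\kappa=1$ of the greatest convex minorant of $\kappa\mapsto\cE(\kappa)$ on $(0,\infty)$.

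\begin{thm}\label{main}
For all positive powers and rates,
\begin{equation}\label{sandwich}
\cE^\flat\le\underline E\le\overline E\le\cE .
\end{equation}
Moreover, the reliability function exists, and $E=\cE=\cE_1$, in each of the following cases:
\begin{itemize}
\item[(1)] $R_1\ge R_2$ and $P_1e^{-2R_1}\le P_2e^{-2R_2}$;
\item[(2)] $(R_1,R_2)$ is sufficiently close to a boundary point of $\mathcal C$ that has positive coordinates and satisfies $A_1/P_1>A_2/P_2$.
\end{itemize}
The same holds with the senders interchanged. In particular, if $P_1=P_2$, then $E=\cE$ at every rate pair.
\end{thm}

We prove the upper bound first and the lower bounds afterwards. Throughout this section $A,B,N,\psi$ stand for $A_1,B_1,N_1,\psi_1$.

\subsection{Proof of the Converse Part}

By symmetry it suffices to show $\overline E\le\cE_1$. Fix $\sigma\ge1$ and $g\in[0,1]$ such that $\nu=g\sqrt{P_1}$ is less than $N(\sigma)$. Take any sequence of codes. Let $\mathbb P$ be the law of messages and outputs on (\ref{mac}), and let $\mathbb Q$ be their law on the channel
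$$
Y_i=gX_{1,i}+X_{2,i}+\sigma V_i,
$$
where the $V_i$ are independent standard Gaussians. The sums $\langle V,X_j\rangle$ have martingale increments and variance at most $nP_j$. Hence the event
$$
\mathcal T=\big\{\,\big|\|V\|^2-n\big|\le n^{3/4},\ \ |\langle V,X_j\rangle|\le n^{3/4}\text{ for }j=1,2\,\big\}
$$
has $\mathbb Q$-probability tending to one.

\textbf{Step 1.} We claim that there are constants $c\ge0$, $v_1<\sigma^2A$ and $v_2<\sigma^2(A+B)$ such that every realization satisfies
\begin{equation}\label{dich}
\|gX_1-cX_2\|^2\le nv_1\qquad\text{or}\qquad\|gX_1+X_2\|^2\le nv_2 .
\end{equation}
If $\nu^2<\sigma^2A$, the first alternative always holds with $c=0$. Otherwise let $s_0=\sqrt{\nu^2-\sigma^2A}$. By (\ref{Ndef}) we have $s_0+\sqrt{P_2}<\sigma\sqrt B$. For $s$ slightly larger than $s_0$, the numbers
$$
v_1=\nu^2-s^2,\qquad v_2=\nu^2+P_2+2s\sqrt{P_2}
$$
therefore obey the required bounds. If $\langle gX_1,X_2\rangle\le ns\sqrt{P_2}$, then (\ref{peak}) gives the second alternative. If not, it gives the first with $c=s/\sqrt{P_2}$.

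\textbf{Step 2.} We show that decoding fails under $\mathbb Q$ with probability tending to one. By (\ref{dich}), there is $\varepsilon>0$ such that, for large $n$, on $\mathcal T$,
\begin{equation}\label{balls}
\|Y-(1+c)X_2\|^2\le n\sigma^2b_1(1-\varepsilon)\quad\text{or}\quad\|Y\|^2\le n\sigma^2b_1b_2(1-\varepsilon).
\end{equation}
On $\mathcal T$, the conditional density of $Y$ given the messages is at most $(2\pi e\sigma^2)^{-n/2}e^{o(n)}$. A ball of radius $\sqrt{nv}$ in $\mathbb R^n$ has volume at most $(2\pi ev)^{n/2}$. For fixed $W_2$, the map $Y\mapsto Y-(1+c)X_2$ is a volume-preserving bijection, because $X_{2,i}$ depends only on $Y_1^{i-1}$.

Now sum over the disjoint decoding sets, with $W_2$ fixed in the first case of (\ref{balls}). This gives
$$
\mathbb Q(\text{correct decoding},\,\mathcal T)\le
e^{o(n)}(1-\varepsilon)^{n/2}\Big(\frac{b_1^{n/2}}{M_1}+\frac{(b_1b_2)^{n/2}}{M_1M_2}\Big)\longrightarrow0 .
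$$

\textbf{Step 3.} On $\mathcal T$,
\begin{align*}
\log\frac{d\mathbb Q}{d\mathbb P}
&=\tfrac12\|\sigma V-(1-g)X_1\|^2-\tfrac12\|V\|^2-n\log\sigma\\
&\le\frac n2\big((1-g)^2P_1+\sigma^2-1-\log\sigma^2\big)+o(n).
\end{align*}
Since $\mathbb Q(\text{error},\mathcal T)\to1$, it follows that $2\overline E\le(1-g)^2P_1+\sigma^2-1-\log\sigma^2$. Letting $g$ increase to $\min\{1,N(\sigma)/\sqrt{P_1}\}$ and minimizing over $\sigma$ gives $\overline E\le\cE_1$. \qed

\subsection{Proof of the Achievability Part}

The function $\psi$ is continuously differentiable. Let $\sigma>1$ be a stationary point of $\psi$ with $N(\sigma)<\sqrt{P_1}$. Define
\begin{gather*}
\alpha=1-\frac{N(\sigma)}{\sqrt{P_1}},\qquad \ell=\frac{\alpha}{1-\alpha},\qquad
p=\Big(1-\frac{\sqrt{P_2}}{\sigma\sqrt B}\Big)_+,\qquad q=1-p,\\
\beta=\ell p/q,\qquad P_2'=\sigma^2Bq^2,\qquad S=\alpha P_1+\beta P_2 .
\end{gather*}
Then $N(\sigma)^2=\sigma^2(A+Bp^2)=(1-\alpha)^2P_1$. Also $P_2'\le P_2$, with equality if $\beta>0$.

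The derivative of $N^2$ at $\sigma$ is $2\sigma(A+Bp)$, so stationarity reads
\begin{equation}\label{stat}
\ell(A+Bp)=1-\sigma^{-2}.
\end{equation}
Hence $\sigma^2-1=\ell N(\sigma)^2+\beta P_2'=S-\alpha^2P_1$, and so
\begin{equation}\label{value}
\psi(\sigma)=S-\log\sigma^2 .
\end{equation}
By Theorem \ref{lower}, the exponent $\psi(\sigma)/2$ is thus achievable as soon as $S<\min(P_1,P_2)$ and $U(S)\ge\sigma^{-2}$.

\begin{lem}\label{line}
\begin{itemize}
\item[(a)] If $\ell B\le(1+\ell)A$, then $S<P_1$ and $u_1\ge\sigma^{-2}$ on $\Lambda_S$.
\item[(b)] If in addition $A_1(P_2-x)\ge A_2(P_1-x)$ for all $x\in[0,S]$, then $S<P_2$ and $u_2\ge\sigma^{-2}$ on $\Lambda_S$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The hypothesis gives
\begin{equation}\label{two}
P_1-S=(1+\ell)N(\sigma)^2-\sigma^2\ell Bpq>0,\qquad
S\ge\alpha P_1\ge\sigma^2\ell(1+\ell)A\ge\ell^2P_2'.
\end{equation}
Since $P_2'\le P_2$ and $u_1$ is nonincreasing in $\lambda_2$, it suffices to treat the segment $\lambda_1P_1+\lambda_2P_2'=S$. This segment contains $(\alpha,\beta)$. Write $x=\lambda_1P_1\in[0,S]$ and $\delta=\lambda_1-\alpha$. We have the identities
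\begin{align*}
\gamma&=p^2\ell_1+q^2\lambda_2-\frac{(p\ell_1-q\lambda_2)^2}{\ell_1+\lambda_2},\\
(1-\alpha)^2\ell_1&=\lambda_1-\alpha^2+\frac{\delta^2}{1-\lambda_1},\\
p\ell_1-q\lambda_2&=\frac{q\,\delta\,(S/\alpha-x)}{P_2'(1-\lambda_1)} .
\end{align*}
Substituting them in (\ref{udef}) and using $\sigma^2-1=S-\alpha^2P_1$, we obtain
$$
\sigma^2u_1(\lambda)-1=\frac{\delta^2\big[(S/\alpha-x)^2-P_2'x-(S-x)(P_1-x)\big]}{P_2'(1-\lambda_1)^2(\ell_1+\lambda_2)} .
$$
The bracket is affine in $x$. It equals $S(S-\alpha^2P_1)/\alpha^2>0$ at $x=0$. At $x=S$ it equals $S(S-\ell^2P_2')/\ell^2$, which is nonnegative by (\ref{two}). This proves (a).

(b) Taking $x=S$ in the hypothesis gives $S<P_2$. By continuity we may assume that $\lambda\in\Lambda_S$ has positive coordinates. Write
$$
\lambda=\mu\,(1+1/w,\ 1+w),\qquad \mu=\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2},\quad w=\frac{\lambda_2}{\lambda_1}.
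$$
With $\chi=P_2/P_1$, let
$$
\lambda'=\mu\,\big(1+\chi w,\ 1+1/(\chi w)\big).
$$
Then $\lambda'\in\Lambda_S$, both points have $\gamma=\mu/(1-\mu)$, and $\lambda_1'-\mu=\chi(\lambda_2-\mu)$. Also
$$
\ell_j-\gamma=\frac{\lambda_j-\mu}{(1-\mu)(1-\lambda_j)}.
$$
By the second form of (\ref{udef}), we therefore have $u_2(\lambda)\ge u_1(\lambda')$ provided that
\begin{equation}\label{swap}
A_1P_2(1-\lambda_2)\ge A_2P_1(1-\lambda_1').
\end{equation}
If $\chi\ge1$, then $\lambda_1'\ge\lambda_2$, and (\ref{swap}) follows from the hypothesis at $x=0$. If $\chi<1$, then $\lambda_1'\ge\chi\lambda_2$, and it follows from the hypothesis at $x=\lambda_2P_2$. Part (a), applied at $\lambda'$, finishes the proof.
\end{proof}

If $N(1)\ge\sqrt{P_1}$, then $\cE_1=0$, and the converse already gives $E=\cE_1$. Otherwise $\psi'(1)<0$, while $\psi'(\sigma)>0$ wherever $N(\sigma)\ge\sqrt{P_1}$. The minimum of $\psi$ is then attained at a stationary point of the kind considered above. For Cases (1) and (2) it remains to check the hypotheses of Lemma \ref{line} at that point.

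\begin{proof}[Case (1)]
Since $R_2\le R_1$, we have $B=b_1A_2\le(A+1)A$. By (\ref{stat}), $\ell A<1$. Hence $\ell B\le(1+\ell)A$, and part (a) applies. It gives $u_1(S/P_1,0)>0$, that is, $S<P_1/b_1$. Using $P_2\ge P_1b_2/b_1$, we get for $x\in[0,S]$
$$
A_1(P_2-x)-A_2(P_1-x)\ge(A_1-A_2)(P_1/b_1-x)\ge0 .
$$
So part (b) applies as well, and $\underline E\ge\psi(\sigma)/2=\cE_1$.
\end{proof}

\begin{proof}[Case (2)]
At the given boundary point $A_1=P_1(1-\rho_0^2)$, so $N(1)=\sqrt{P_1}$ there. As the rates approach this point, $\psi(\sigma)\le\psi(1)\to0$. Hence $\ell\to0$ and $\sigma\to1$, and by (\ref{value}) $S\to0$. Since $A>0$ and $A_1P_2>A_2P_1$ in the limit, both hypotheses of Lemma \ref{line} eventually hold.
\end{proof}

\begin{proof}[Proof of the first inequality in (\ref{sandwich})]
Since $\cE(\kappa)$ is nonnegative and nondecreasing,
$$
2\cE^\flat=\sup_{S\ge0}\{S-\Phi(S)\},\qquad \Phi(S)=\sup_{\kappa>0}\{\kappa S-2\cE(\kappa)\},
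$$
and $\Phi(0)=0$. The function $U$ is continuous and decreases from $1$ to $-\infty$ on $(0,\min(P_1,P_2))$. Let $S_0$ be its zero. We show that
\begin{equation}\label{conj}
\Phi(S)\ge-\log U(S)\qquad\text{for }0<S<S_0 .
\end{equation}
As $\Phi$ is nondecreasing, this forces $\Phi(S)=\infty$ for $S\ge S_0$. Theorem \ref{lower} then gives $\underline E\ge\cE^\flat$.

By symmetry, suppose that $U(S)=u_1(\lambda)$ with $\lambda\in\Lambda_S$. Here $\lambda_1>0$, since $u_1=1$ when $\lambda_1=0$. For this argument set $\sigma^2=1/U(S)$, $p=\lambda_2/(\ell_1+\lambda_2)$ and $q=1-p$. Then $\gamma=p^2\ell_1+q^2\lambda_2$, and
$$
-\sigma^2\nabla u_1(\lambda)=\Big(\frac{\sigma^2(A+Bp^2)}{(1-\lambda_1)^2},\ \sigma^2Bq^2\Big).
$$
Write the first coordinate as $\kappa P_1$. Because $\lambda$ minimizes $u_1$ on $\Lambda_S$, the second coordinate is at most $\kappa P_2$, with equality if $\lambda_2>0$.

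At powers $(\kappa P_1,\kappa P_2)$ we thus have $N(\sigma)=(1-\lambda_1)\sqrt{\kappa P_1}$ and
$$
\sigma^2-1=\sigma^2(A\ell_1+B\gamma)=\kappa S-\lambda_1^2\kappa P_1 .
$$
By (\ref{psidef}), $2\cE(\kappa)\le\kappa S+\log U(S)$, which proves (\ref{conj}).
\end{proof}

\section{Effect of the Second Sender}\label{sec:effect}

Comparing (\ref{esp}) with (\ref{psidef}) shows that $\cE_1\le E_{sp}(R_1,P_1)$. We now determine when two senders together are as reliable as the faster one would be alone.

\begin{thm}\label{free}
In Case (1) of Theorem \ref{main}, suppose that $A_1<P_1$, and let
$$
\sigma_0=\frac{\sqrt{A_1P_1}+\sqrt{A_1P_1+4b_1}}{2b_1}.
$$
Then $E(R_1,R_2)=E_{sp}(R_1,P_1)$ if and only if $\sigma_0^2B_1\le P_2$.
\end{thm}

\begin{proof}
The minimizer in (\ref{esp}) is the positive root $\sigma_0$ of
\begin{equation}\label{quad}
b_1\sigma^2-\sigma\sqrt{A_1P_1}-1=0.
\end{equation}
It satisfies $\sigma_0>1$ and $\sigma_0\sqrt{A_1}<\sqrt{P_1}$.

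If $\sigma_0^2B_1>P_2$, then $N_1(\sigma_0)>\sigma_0\sqrt{A_1}$. Hence $2E\le\psi_1(\sigma_0)<2E_{sp}(R_1,P_1)$.

If $\sigma_0^2B_1\le P_2$, then $\sigma_0$ is a stationary point of $\psi_1$ with $N_1(\sigma_0)<\sqrt{P_1}$ and $\psi_1(\sigma_0)=2E_{sp}(R_1,P_1)$. The proof of Case (1) gives $\underline E\ge\psi_1(\sigma)/2$ at every such stationary point. Hence $E\ge E_{sp}(R_1,P_1)$.
\end{proof}

\begin{remark}
Let $P_1=P_2=P$ and $R_1=R_2=R<\frac12\log(1+P)$. Evaluating the left side of (\ref{quad}) at $\sigma=\sqrt{P/B_1}$ shows that $E=E_{sp}(R,P)$ if and only if
$$
\frac1{e^{2R}-1}-e^{-R}\ge\frac1P .
$$
The threshold rate increases with $P$ but stays bounded. Its limit is $\log\frac{1+\sqrt5}{2}$. For $P=10$ the threshold is about $0.421$ nats, and at $R=0.5$ we have $E\approx0.772$, compared with $E_{sp}\approx0.848$.
\end{remark}

\section{Concluding Remarks}

We have determined the reliability function of the two-user Gaussian MAC with feedback and equal powers at all rate pairs, and for unequal powers outside the strip (\ref{strip}). In these cases the most likely way to fail is for the noise to grow in variance while partly cancelling the faster sender.

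Two questions remain.
\begin{itemize}
\item Inside the strip, $\cE(\kappa)$ need not be convex, and we do not know whether $\cE$ is always achievable. Our scheme adapts the feedback gains to the energy spent but keeps the rates fixed. Adapting the rates as well is a natural next step.
\item Lemma \ref{block} and the switching argument in Theorem \ref{lower} carry over to any number of senders. A matching converse would involve test channels with unequal gains, whose feedback capacity region is not known in general for three or more senders.
\end{itemize}

\section*{Appendix}\appendix

\section{Proof of Lemma \ref{designs}}\label{app}

Put $d_j=e^{-R_j}$ and
$$
\tau_1=\frac{d_2(1-d_1^2)}{d_1(1+d_1d_2)},\qquad \tau_2=\frac{d_1(1-d_2^2)}{d_2(1+d_1d_2)}.
$$
We distinguish three cases for $\lambda\in\Lambda_S$.

\medskip
\noindent\textbf{Case (I): $\lambda_2\le\tau_1\ell_1$.} We may assume $\lambda_2>0$. Indeed, $u_1$ is continuous, and a design for a small positive $\lambda_2$ also serves for $\lambda_2=0$. Let
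$$
q=\frac{\ell_1}{\ell_1+\lambda_2},\qquad M(x)=\frac{1-x/d_1}{1-d_1x}.
$$
As $s$ goes from $0$ to $d_2$, the value $M(-s)$ increases from $1$ to $1+\tau_1$. So $M(-s)=1/q$ for some $s\in(0,d_2]$.

Let $K$ be a large even integer. Give sender 1 all $K$th roots of $d_1$ as nodes, so that $r_1=R_1$. Give sender 2 as few conjugate pairs of $K$th roots of $-s$ as are needed for $r_2\ge R_2$. This is possible because $\log(1/s)\ge R_2$, and $r_2\to R_2$ as $K\to\infty$. Define
$$
f_j(z)=\prod_{k\in I_j}\frac{1-z/a_k}{1-\bar a_kz}.
$$
Then $f_j(0)=1$, and $|f_j|\le e^{r_j}$ on the closed disc, with equality on the circle. Moreover, $f_1(z)=M(z^K)$, so $f_1=1/q$ at the nodes of sender 2. Set
$$
t_2=q\Big(1-\frac1{f_2}\Big),\qquad
t_1=\frac1{1-\lambda_1}\Big(1-q+\frac{q-1/f_1}{f_2}\Big).
$$
Each $t_j$ is a real rational function that vanishes at $0$ and is finite at infinity. Its poles are simple and are exactly the nodes of sender $j$; in $t_1$, the zeros of $f_2$ are cancelled by $q-1/f_1$. Partial fractions therefore put $t_j$ in the form of Section \ref{sec:sk}, with nonzero gains.

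Write $v=1/(f_1f_2)$, so that $v+(1-\lambda_1)t_1=1-t_2$. Completing squares gives
\begin{align*}
|1-t_1-t_2|^2-\lambda_1|t_1|^2&=(1+\ell_1)|v|^2-\ell_1|1-t_2|^2,\\
\ell_1|1-t_2|^2+\lambda_2|t_2|^2&=\gamma+(\ell_1+\lambda_2)|t_2-q|^2=\gamma+\frac{\ell_1-\gamma}{|f_2|^2}.
\end{align*}
The left side of (\ref{design}) therefore equals
\begin{equation}\label{face}
\frac{1+\ell_1-\gamma|f_1f_2|^2-(\ell_1-\gamma)|f_1|^2}{|f_1f_2|^2}.
\end{equation}
On the closed disc, the denominator is at most $e^{2(r_1+r_2)}$. Since $\ell_1\ge\gamma$, the numerator is at least
$$
1-\gamma\big(e^{2(r_1+r_2)}-1\big)-(\ell_1-\gamma)A_1.
$$
This tends to $u_1(\lambda)>u$ as $K\to\infty$. For large $K$ we thus have a $(\lambda,u)$-design.

\medskip
\noindent\textbf{Case (II): $\lambda_1\le\tau_2\ell_2$.} Interchange the senders in Case (I).

\medskip
\noindent\textbf{Case (III): neither inequality holds.} The two ends of $\Lambda_S$ fall under Cases (I) and (II). So $\lambda$ lies between two points of $\Lambda_S$, at each of which $\lambda_2=\tau_1\ell_1$ or $\lambda_1=\tau_2\ell_2$. We use Example \ref{onenode} with $a_1=d_1$ and $a_2=-d_2$, and write
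$$
u_0(\lambda)=b_1b_2\big(1-\one^\top\Pi(\lambda)^{-1}\one\big).
$$

We first show that $\Pi$ is positive definite and $u_0\ge U(S)$ at those two points. By symmetry, consider a point with $\lambda_2=\tau_1\ell_1$. There $u_1>0$ gives $A_1\ell_1<1$, that is, $\lambda_1<d_1^2$. Let $\omega=(d_1+d_2)/(1+d_1d_2)$. Then $\omega>d_1$, $1+\tau_1=\omega/d_1$ and $1-\tau_1\tau_2=\omega^2$. Hence
$$
(1-d_1^2)(1-d_2^2)\det\Pi=(1-\lambda_1)(1-\lambda_2)-\tau_1\tau_2=\omega^2-\lambda_1\omega/d_1>0 .
$$
As $\Pi_{11}>0$, the matrix $\Pi$ is positive definite.

At this point $s=d_2$, and the formulas of Case (I) also apply with $K=1$ and the two nodes $d_1,-d_2$. They produce nonzero gains $h_1,h_2$ for which (\ref{face}) is the constant $u_1/(b_1b_2)$ on the circle. Compare this with (\ref{pick}). The functions $1,\mathrm{Re}\,e_1,\mathrm{Re}\,e_2$ are linearly independent on the circle, so $\Pi h=\one$ and $u_0=u_1\ge U(S)$.

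The matrix $\Pi$ is affine in $\lambda$, and $\one^\top\Pi^{-1}\one$ is convex on positive definite matrices. Hence $\Pi$ is positive definite and $u_0\ge U(S)>0$ at the given $\lambda$ as well. It follows that $\Pi-\one\one^\top$ is positive definite, so $\Pi_{jj}>1>\Pi_{12}$. Both entries of $\Pi^{-1}\one$ are therefore positive. Example \ref{onenode} now supplies a $(\lambda,u)$-design with rates $(R_1,R_2)$. \qed

\end{document}
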